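# Stability of general extensions and Lange's conjecture for sheaves on algebraic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

In [10], Lange studied the subbundles of a vector bundle on a curve of genus at least two. His work led to the conjecture that, if $F$ and $G$ are general stable bundles with $\mu(F)<\mu(G)$, then the general extension
$$0\to F\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }G\to 0\tag{1.1}$$
is stable. This was proved by Russo and Teixidor i Bigas [12] and by Ballico [2]. Now let $X$ be a smooth complex projective surface with an ample divisor $H$. One can ask the same thing here.

**Question.** *Let $F$ and $G$ be general stable sheaves on $X$ with $\mu(F)<\mu(G)$. When is the general extension (1.1) stable?*

Only special cases have been known. Yoshioka [15] treated slopes which are as close as possible, on surfaces of Picard number one. The question was taken up systematically by Goller and Lin [6]. They proved stability results for such adjacent slopes on any surface, and in certain ranges when $F$ is a trivial bundle on a Hirzebruch surface or has rank one on $\mathbb P^2$. They also pointed to an obstruction coming from the double dual of $F$.

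Our purpose is to answer the question on every surface and in all ranks, for sheaves of large discriminant. Write $\nu=c_1/\operatorname{rk}$ and $\Delta=\nu^2/2-\operatorname{ch}_2/\operatorname{rk}$. An *ample region* is a subset $R=B+\Lambda$ of $N^1(X)_{\mathbb R}$, where $B$ is bounded and $\Lambda$ is a closed cone whose nonzero elements are ample. Stability always means slope stability with respect to $H$.

**Theorem 1.1.** *Fix $X$, $H$, ranks $r,s\ge1$ and an ample region $R$. There is a constant $\Delta_0$ with the following property. Let $F$ and $G$ be general stable sheaves of ranks $r$ and $s$, with any Chern classes such that*
$$\mu(F)<\mu(G),\qquad \nu(G)-\nu(F)\in R,\qquad \Delta(G)\ge\Delta_0,\qquad \Delta(F)\ge\Delta_0\ \text{ if } r\geq 2 .$$
*Then the following are equivalent:*

(i) *the general extension (1.1) is stable;*

(ii) *some extension (1.1) is semistable;*

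(iii) $\operatorname{Ext}^1(G,F^{\vee\vee})\neq0$;

(iv) $\chi(G,F^{\vee\vee})<0$.

If $X$ has Picard number one, we can take $R=\mathbb R_{\ge0}H$, and then there is no restriction on the first Chern classes. In general $\Lambda$ cannot be replaced by the nef cone (Example 5.3). The constant $\Delta_0$ is not made explicit, and we prove nothing about small discriminants.

The main point is that $\Delta_0$ does not depend on the first Chern classes. If these are fixed, a short dimension count suffices (Proposition 2.5). Theorem 1.1 also covers the case where $\operatorname{Ext}^1(G,F)$ is one-dimensional and the slopes are arbitrarily far apart.

On curves, Lange's conjecture is closely tied to Hirschowitz's theorem that the tensor product of two general bundles is nonspecial (see [12, Theorem 1.2]). On $\mathbb P^2$, the cohomology of a general stable bundle was found by Göttsche and Hirschowitz [7], and that of a general tensor product by Coskun, Huizenga and Kopper [3]. Our proof gives the analogue of Hirschowitz's theorem on an arbitrary surface.

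**Theorem 1.2.** *Fix $X$, $H$, ranks $r,s\ge2$ and an ample region $R$. There is a constant $\Delta_0$ such that, if $V$ and $G$ are general stable bundles of ranks $r$ and $s$ with $\Delta(V),\Delta(G)\ge\Delta_0$ and $\nu(V)+\nu(G)\in R\cup(-R)$, then $V\otimes G$ has at most one nonzero cohomology group.*

We proceed as follows. Section 2 collects what we need about moduli spaces and about bundles on curves, and treats fixed first Chern classes. In section 3 we make elementary modifications of (1.1) along curves. These move the slopes apart without changing the groups $\operatorname{Ext}^i(G,F)$, and we show that they preserve the stability of the general extension. In section 4 we construct extensions from which to start. Here the modification uses a line bundle on the theta divisor of $F|_C$, and a subsequent deformation lowers $\dim\operatorname{Ext}^2(G,F)$. In section 5 we show that the modifications reach all the required Chern classes.

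Adding curves one at a time until a defect disappears is in the spirit of the asymptotic Horace method of Alexander and Hirschowitz [1]. Controlling the restriction of a sheaf to a curve by its twisted endomorphisms is the idea behind prioritary sheaves [8, 14]. Modifications along curves are also central to O'Grady's work [11].

### Conventions and notations

We write $K$ for the canonical class of $X$, and $V_C$ for the restriction of a sheaf $V$ to a curve $C$. A *type* is a triple $(\operatorname{rk},c_1,c_2)$ with $c_1\in NS(X)$. We let $M(f)$ be the moduli space of stable torsion free sheaves of type $f$. The sheaves $F,G$ have types $f,g$ and ranks $r,s$, and we put $\xi=\nu(g)-\nu(f)$. By Riemann–Roch,
$$\chi(g,f)=rs\bigl(p(\xi)-\Delta(f)-\Delta(g)\bigr),\qquad p(\xi)=\chi(\mathcal O_X)+\tfrac12\,\xi\cdot(\xi+K).\tag{1.2}$$

A torsion free sheaf $V$ is *$D$-simple* if every map $V\to V(D)$ is multiplication by a section of $\mathcal O(D)$. By taking traces, it is enough that every such map be scalar at the generic point. If $D-D'$ is effective, then $D$-simple implies $D'$-simple.

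The genus of a curve $C$ is $\gamma=\gamma(C)$. A general curve in a very ample linear system is smooth and misses the points where the sheaves under discussion are not locally free.

## 2. Preliminaries on moduli spaces and on curves.

In this section we recall the basic facts about sheaves of large discriminant, and then settle the case of fixed first Chern classes.

**Theorem 2.1** (O'Grady [11], Gieseker–Li [5]; see [9, §5.2 and Chapter 9]). *Given a rank $r$ and a divisor $D$, there is a constant $\Delta_1$ such that $M(f)$ is nonempty and irreducible for every type $f$ of rank $r$ with $\Delta(f)\ge\Delta_1$. Its general member is $D$-simple, and is locally free if $r\ge2$.*

The references fix the determinant. The form above follows by twisting, since $\operatorname{Pic}^0X$ is divisible and $NS(X)/rNS(X)$ is finite. In rank one, $\Delta_1=0$ suffices.

Let $C$ be a smooth curve of genus at least two. Call a property of bundles on $C$ of given rank and degree *generic* if it is open, is unchanged by twisting with $\operatorname{Pic}^0C$, and holds for some bundle. Stability is an example.

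Suppose that the Kodaira–Spencer map of a family of bundles $V$ on $C$, over a smooth base, surjects onto $H^1(\mathcal End\,V/\mathcal O_C)$. After twisting by $\operatorname{Pic}^0C$, the family is smooth over the stack of bundles, which is irreducible. Hence its general member has any given generic property.

**Lemma 2.2.** *Let $G$ be simple, $(K+C)$-simple, and locally free along $C$. Then the deformations of $G$ are unobstructed, and the restriction to $C$ of a general small deformation has any given generic property. If $C\in|mH|$, such a deformation is stable.*

*Proof.* By Serre duality, the traceless parts of $\operatorname{Ext}^2(G,G)$ and $\operatorname{Ext}^2(G,G(-C))$ vanish. The first vanishing gives unobstructedness [9, §4.5]. The second shows that $\operatorname{Ext}^1(G,G)\to H^1(\mathcal End\,G_C/\mathcal O_C)$ is surjective. Finally, a sheaf whose restriction to $C\in|mH|$ is a stable bundle is itself stable. ∎

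**Lemma 2.3.** *Suppose that $\gamma\ge2r$. There is a generic property of bundles $V$ on $C$ of rank $r$ and integral slope, open also as $C$ varies, which implies the following for line bundles $N$ of degree $\mu(V)+1-\gamma$.*

(i) *For general $N$, the bundle $V\otimes N^{-1}$ has no cohomology.*

(ii) *There is an irreducible family $Z$ of line bundles $N$ with $h^0(V\otimes N^{-1})=h^1(V\otimes N^{-1})=1$ and the following property. Let $t_N:N\to V$ and $\tau_N:V\to N\otimes K_C$ be the corresponding nonzero maps. For every $x\in C$, the $t_N(x)$ span $V_x$ and the $\tau_N(x)$ span $V_x^\vee$, as $N$ runs over $Z$.*

*Proof.* Condition (i) is open, and holds for a sum of line bundles of equal degree. If $r=1$, (ii) holds for a translate of the smooth locus of the theta divisor. So let $r\ge2$.

Consider the stack of bundles of rank $r$ and degree $r(\gamma-1)$, and let $\mathcal D$ be the locus where $h^0=1$. We first recall why $\mathcal D$ is irreducible (compare [13]). It is nonempty and locally cut out by one equation, so its components have dimension at least $r^2(\gamma-1)-1$. If the section vanishes on a divisor of degree $k$, the bundle is an extension of a bundle $W$ of rank $r-1$ by the line bundle of that divisor. Such extensions form a stack of dimension
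$$(k-1)+(r-1)^2(\gamma-1)+\bigl((2r-1)(\gamma-1)-rk\bigr)=r^2(\gamma-1)-1-(r-1)k .$$
Thus the part of $\mathcal D$ with $k=0$ is dense. This part is open in the irreducible stack of all extensions with $k=0$. So $\mathcal D$ is irreducible, and at its general point $W$ is a general bundle.

Since $\deg W\ge(r-1)(\gamma+1)$, comparison with a sum of general line bundles shows that a general $W$ is globally generated and has $H^1(W)=0$. The involution $U\mapsto U^\vee\otimes K_C$ preserves $\mathcal D$. Hence there is a nonempty open subset $\mathcal D^0$ on which, for both $U$ and $U^\vee\otimes K_C$, the section vanishes nowhere and its cokernel is globally generated with no $H^1$.

Put $Z_V=\{N: V\otimes N^{-1}\in\mathcal D^0\}$. It is identified with an open subset of the scheme of line subbundles of $V$, whose tangent space at $N$ is $H^0(W)$ and whose obstruction space is $H^1(W)=0$. So $N$ deforms along with $(C,V)$, and $Z_V\ne\emptyset$ is a generic property which is open as $C$ varies.

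Let $Z$ be a component of $Z_V$. As $H^0(W)\to W_x$ is surjective, the map $N\mapsto N_x$ from $Z$ to the space of lines in $V_x$ is dominant. Therefore the $t_N(x)$ span $V_x$. Inversion identifies $Z_V$ with $Z_{V^\vee\otimes K_C}$, so the same argument applies to the $\tau_N$. ∎

We say that $(f,g)$ is *realized* if there is an extension (1.1) with $F$, $E$, $G$ all stable and $\operatorname{Ext}^2(G,F)=0$.

**Lemma 2.4.** (i) *A realized pair remains realized when $c_2(f)$ or $c_2(g)$ is increased.*

(ii) *Suppose that $(f,g)$ is realized and that $M(f)$, $M(g)$ are irreducible. Then, for general $(F,G)$, we have $\operatorname{Ext}^2(G,F)=0$ and the general extension is stable.*

(iii) *Fix the ranks, the first Chern classes and a divisor $D$. If both discriminants are large, then $\operatorname{Hom}(F,G(D))=0$ for general $(F,G)$.*

*Proof.* Let $x$ be a general point. We may replace $G$ by the kernel of a surjection $G\to\mathcal O_x$, and $E$ by the preimage of this kernel. Alternatively, we may extend a surjection $F\to\mathcal O_x$ to $E$ and replace $F$ and $E$ by the kernels. Neither operation affects stability, and neither enlarges $\operatorname{Hom}(F,G(D))$. Taking $D=K$ gives (i).

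If $\operatorname{Hom}(F,G(D))\ne0$, a general operation of the first kind makes it smaller. With Theorem 2.1 and semicontinuity, this gives (iii).

In (ii) we have $\operatorname{Hom}(G,F)=0$ by stability. So the groups $\operatorname{Ext}^1$ form a vector bundle near the given pair, and (ii) follows because stability is open. ∎

**Proposition 2.5.** *Fix the ranks and the first Chern classes, with $\xi\cdot H>0$. Then $(f,g)$ is realized when both discriminants are large. If $r=1$, it is enough that $\Delta(f)\ge0$ and that $\Delta(g)$ be large.*

*Proof.* Take a smooth $C\in|mH|$ and put $h_0=\frac{rs}{r+s}\,\xi\cdot C$. For $m\gg0$ we have $\gamma-1>2h_0$.

By [10], if $V$ is a general bundle of rank $n$ on $C$, every subsheaf $V'$ of rank $k$ satisfies
$$\deg V'-k\mu(V)\le-k(n-k)(\gamma-1)/n .$$
For $0<k<n$ the right side is at most $-(\gamma-1)/2$. By Theorem 2.1 and Lemma 2.2, there are stable bundles $F$, $G$ on $X$ with the given first Chern classes whose restrictions satisfy these inequalities. In rank one we take line bundles.

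After modifying $G$ at points off $C$, we may assume that $\operatorname{Hom}(F,G(K+C))=0$. Then $\operatorname{Ext}^2(G,F)=0$, and $\operatorname{Ext}^1(G,F)\to\operatorname{Ext}^1(G_C,F_C)$ is surjective. By Lemma 2.4(i), it suffices to show that the general extension $E_C$ of $G_C$ by $F_C$ is stable.

Put $h(V)=\deg V-\mu(E_C)\operatorname{rk}V$, so that $h(G_C)=h_0=-h(F_C)$. Suppose that $A\subset E_C$ is a proper nonzero subbundle with $h(A)\ge0$. Let $A_1=A\cap F_C$ and $A_2=\pi(A)$. Then $h(A_1)\le0$ and $h(A_2)\le h_0$. Either bound improves by $(\gamma-1)/2$ if the sheaf in question has neither rank zero nor full rank.

It follows that $A_1=0$ and that $A_2\subset G_C$ has finite colength $\ell\le h_0$. The extension class then lies in the kernel of $\operatorname{Ext}^1(G_C,F_C)\to\operatorname{Ext}^1(A_2,F_C)$. This kernel has dimension at most $r\ell$, and $A_2$ depends on $s\ell$ parameters. But
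$$(r+s)\ell\le rs\,\xi\cdot C<rs(\xi\cdot C+\gamma-1)=\dim\operatorname{Ext}^1(G_C,F_C).$$
So no such $A$ exists for the general extension. ∎

## 3. Modifications of extensions along curves.

In this section we define a class of pairs of types for which the conclusions of our theorems hold, and show that it is closed under three operations.

**Notation 3.1.** Fix ample divisors $A_1,\dots,A_\rho$ forming a basis of $N^1(X)_{\mathbb R}$. Let $\mathcal C$ be the set of divisors $A_i$, $rA_i$, $sA_i$ and $H$. After replacing the $A_i$ and $H$ by multiples, we may assume that each $A_i$ is divisible by $rs$, and that each $C\in\mathcal C$ is very ample with
$$2\max(r,s)\le\gamma(C)<C^2 .$$
We make the following further choices.

(i) $L=\sum\mathbb ZA_i$ and $L^+=\sum\mathbb Z_{\ge0}A_i$. We put $d_i(\xi)=p(\xi+A_i)-p(\xi)$, which is an integer.

(ii) $D$ is an effective divisor such that $D-K-C$ is effective for all $C\in\mathcal C$.

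(iii) $\Delta_1$ is a constant for which Theorem 2.1 holds in ranks $r$ and $s$, for all the divisors $D+C$ with $C\in\mathcal C$.

(iv) $b$ is a number greater than $(r+2)\gamma(C)+C\cdot C'+C\cdot D$ for all $C,C'\in\mathcal C$.

By Lemma 2.2, a general stable sheaf of rank $r$ or $s$ with $\Delta\ge\Delta_1$ restricts to a stable bundle on a general curve of each system in $\mathcal C$. When its slope is an integer, the restriction also satisfies Lemma 2.3.

**Definition 3.2.** The extension (1.1) is *nondegenerate* if every pair of maps
$$\psi:E\to G(D),\qquad\psi':F\to E(D),\qquad\text{with }\ \psi\iota=\pi\psi',$$
has the form $\psi=\lambda\pi$, $\psi'=\lambda'\iota$ for sections $\lambda,\lambda'$ of $\mathcal O(D)$.

The dimension of the space of such pairs is upper semicontinuous, so nondegeneracy is an open condition. It implies that $F$ and $G$ are $D$-simple. It also implies the same condition with $K+C$ in place of $D$, for $C\in\mathcal C$.

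**Definition 3.3.** The pair $(f,g)$ is *in range* if $\xi\cdot C\ge(r+s)b$ for all $C\in\mathcal C$, if $\Delta(g)\ge\Delta_1$, and if either $r\ge2$ and $\Delta(f)\ge\Delta_1$, or $r=1$ and $\Delta(f)=0$. It is *good* if it is in range and one of the following holds for general $(F,G)$:

(a) $\chi(g,f)\ge0$ and $\operatorname{Ext}^1(G,F)=0$;

(b) $\chi(g,f)<0$, $\operatorname{Ext}^2(G,F)=0$, and the general extension is nondegenerate and restricts to a stable bundle on a general curve of each system in $\mathcal C$.

Since $H\in\mathcal C$, a good pair with $\chi<0$ is realized. The next result allows us to recognize a good pair from a single example, which need not be stable.

**Proposition 3.4.** *Let $(f,g)$ be in range. Let $F$ be locally free and $G$ torsion free of these types, with $\operatorname{Hom}(G,F)=0$. Then $(f,g)$ is good in each of the following cases:*

(a) *$F$ and $G$ are $D$-simple and $\operatorname{Ext}^1(G,F)=0$;*

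(b) *$\chi(g,f)<0$, $\operatorname{Ext}^2(G,F)=0$, and there is a nondegenerate extension with $\operatorname{Hom}(E_C,F_C\otimes K_C)=0$ for a general curve $C$ of each system in $\mathcal C$.*

*Proof.* By Lemma 2.2, $F$ and $G$ lie in complete families over smooth bases, whose general members are stable. These families dominate the irreducible spaces $M(f)$ and $M(g)$. So (a) follows by semicontinuity.

In case (b), the groups $\operatorname{Ext}^1$ form a vector bundle over the product of the two bases, near the given point. Its total space $P$ is smooth and carries a family of extensions. We must show that the general member of this family is stable on $C$.

Every first order deformation of the sequence (1.1) is induced from $P$. The subsheaf $F$ extends to the first order deformation of $E$ with class $w\in\operatorname{Ext}^1(E,E)$ exactly when $\pi w\iota=0$ (compare [4, Proposition 3.7] and [6, §2.1]). Thus the Kodaira–Spencer image of $P$ contains the classes
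$$v\pi\quad(v\in\operatorname{Ext}^1(G,E)),\qquad\qquad \iota v'\quad(v'\in\operatorname{Ext}^1(E,F)).$$

Let $\varphi:E_C\to E_C\otimes K_C$ annihilate the restrictions of all these classes to $C$. Let $\partial\varphi\in\operatorname{Ext}^1(E,E(K))$ be its coboundary for the sequence
$$0\to E(K)\to E(K+C)\to E_C\otimes K_C\to0 .$$
Serre duality on $X$ gives $\pi\circ\partial\varphi=0$ and $\partial\varphi\circ\iota=0$. Hence $\pi\varphi$ lifts to a map $\psi:E\to G(K+C)$, and $\varphi\iota$ lifts to a map $\psi':F\to E(K+C)$. The difference $\psi\iota-\pi\psi'$ vanishes on $C$, so it comes from $\operatorname{Hom}(F,G(K))=\operatorname{Ext}^2(G,F)^\vee=0$.

By nondegeneracy, $\psi=\lambda\pi$. Then $\varphi-\lambda$ maps $E_C$ into $F_C\otimes K_C$, and so is zero. Thus $\varphi$ is a scalar. This says that the Kodaira–Spencer map of the restricted family surjects onto $H^1(\mathcal End\,E_C/\mathcal O_C)$. Its general member is therefore stable. ∎

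We now describe the basic modification. Let $N$ be a line bundle on a smooth curve $C$, and put $Q=N(C)$. For a sheaf $V$ which is locally free along $C$, duality for $C\subset X$ gives
$$\operatorname{Ext}^i_X(Q,V)=H^{i-1}(C,V_C\otimes N^{-1}),\tag{3.1}$$
compatibly with Yoneda products in $V$.

Given an extension (1.1) which is locally free along $C$, a map $\eta:N\to E_C$ thus defines extensions
$$0\to E\to E'\to Q\to0,\qquad 0\to G\to G'\to Q\to 0,\tag{3.2}$$
with classes $\eta$ and $\pi\eta$, and $E'$ is an extension of $G'$ by $F$. If $\pi\eta\ne0$, the second sequence does not split at the generic point of $C$. In that case $G'$ is torsion free and $G\subset G'\subset G(C)$.

**Proposition 3.5.** *Let $(f,g)$ be good, and fix $i$. Let $(f',g')$ have the same ranks, with $c_1(f')=c_1(f)$ and $c_1(g')=c_1(g)+sA_i$. Then $(f',g')$ is good in each of the following cases:*

(i) $\Delta(f')=\Delta(f)$ *and* $\Delta(g')=\Delta(g)+d_i(\xi)$;

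(ii) $r\ge2$, $\ \Delta(f')=\Delta(f)+d_i(\xi)$ *and* $\Delta(g')=\Delta(g)$;

(iii) $\chi(g,f)\ge0$, $\ \Delta(f')=\Delta(f)$ *and* $\Delta(g')=\Delta(g)$.

*Proof.* Since $d_i(\xi)>0$, the new pair is in range. Let $F,G$ be general, and when $\chi<0$ let $E$ be a general extension. On a general curve $C$ of any system in $\mathcal C$, these sheaves restrict to stable bundles, and
$$\mu(F_C)+b\le\mu(E_C)\le\mu(G_C)-b.\tag{3.3}$$

(i) Take a general $C\in|sA_i|$, and choose $N$ so that $F_C\otimes N^{-1}$ has no cohomology. By Riemann–Roch there is a nonzero map $N\to G_C$, and it defines a sheaf $G'$ as in (3.2). By (3.1), $\operatorname{Ext}^j(G',F)=\operatorname{Ext}^j(G,F)$ for all $j$. So $G'$ has type $g'$, by (1.2). It is $D$-simple because $G$ is $(D+C)$-simple. If $\chi\ge0$, Proposition 3.4(a) applies.

If $\chi<0$, the map $N\to G_C$ lifts to $\eta:N\to E_C$, and we obtain $E'$. Let $(\psi,\psi')$ be a pair for the new extension, as in Definition 3.2. By (3.3), $\operatorname{Hom}(E,Q(D))=0$, so $\psi(E)\subset G(D)$. Then $\pi\psi'(F)=\psi(F)\subset G(D)$, so $\psi'(F)\subset E(D)$. Hence $\psi$ and $\psi'$ are multiples of $\pi$ and $\iota$, and $E'$ is nondegenerate.

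On a general curve $C'$ of any system in $\mathcal C$, we have $\mu_{\min}(E'_{C'})\ge\mu(E_{C'})$. So $\operatorname{Hom}(E'_{C'},F_{C'}\otimes K_{C'})=0$ by (3.3), and Proposition 3.4(b) applies.

(ii) Take a general $C\in|rA_i|$. By Lemma 2.3(i) and Serre duality, there is a line bundle $Q$ on $C$ of degree $\mu(G_C)+\gamma-1$ with $\operatorname{Ext}^j(G,Q)=0$ for all $j$. The bundle $F_C^\vee\otimes Q$ is stable of slope greater than $2\gamma-1$, hence globally generated. Since $r\geq2$, there is a surjection $F\to Q$. Its kernel $F'$ is locally free and $D$-simple, and $\operatorname{Ext}^j(G,F')=\operatorname{Ext}^j(G,F)$ for all $j$. The pair $(F'(A_i),G(A_i))$ has type $(f',g')$. This settles the case $\chi\ge0$.

If $\chi<0$, the surjection extends to $E\to Q$. Its kernel $E'$ is an extension of $G$ by $F'$, and we have $E=E'+F$ and $F'=E'\cap F$. Let $(\psi,\psi')$ be a pair for $E'$. By (3.1) and (3.3), $\operatorname{Ext}^1(Q,E(D))=0$, so $\psi'$ extends to a map $F\to E(D)$. The maps $\psi$ on $E'$ and $\pi\psi'$ on $F$ agree on $F'$, so they glue to a map $E\to G(D)$. We have obtained a pair for $E$, and it follows that $E'$ is nondegenerate.

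Finally, $E(-C)\subset E'$ and $F'\subset F$. So (3.3) gives $\operatorname{Hom}(E'_{C'},F'_{C'}\otimes K_{C'})=0$, and Proposition 3.4(b) applies.

(iii) Take a general $C\in|A_i|$. By (3.1), in its evident form for bundles on $C$, we have $\operatorname{Ext}^1(G_C(C),F)=\operatorname{Hom}(G_C,F_C)=0$. Hence $\operatorname{Ext}^1(G(C),F)=0$. ∎

## 4. Construction of good pairs.

The aim of this section is the following existence statement. No condition is imposed on $g$.

**Theorem 4.1.** *Suppose that $r\ge2$ and $\Delta(f)\ge\Delta_1$, or that $r=1$ and $\Delta(f)=0$. For every type $g$ of rank $s$, there is a good pair $(f,g')$ with $c_1(g')\in c_1(g)+sL$ and $\chi(g',f)=\chi(g,f)$.*

Fix a general $F\in M(f)$. We consider surjections $\pi:E\to G$, with $G$ torsion free of rank $s$, of two kinds. In the *first kind* the kernel is $F$, so that we have an extension (1.1). In the *second kind* $\pi$ is the identity. Call $\pi$ *admissible* if:

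(A1) every map $E\to G(D)$ is $\lambda\pi$ for a section $\lambda$ of $\mathcal O(D)$;

(A2) $\mu_{\min}(E_C)\ge\mu(F_C)+b$ for a general curve $C$ of each system in $\mathcal C$;

(A3) $\operatorname{Ext}^1(G,F(-sA_1))=0$.

These conditions are open. Condition (A1) implies that $G$ is $D$-simple, and it remains true with $K$ in place of $D$. Condition (A2) implies that $\operatorname{Hom}(G,F)=0$. The modification (3.2) makes sense for both kinds.

**Lemma 4.2.** *Let $\pi$ be admissible, and let $C\in|sA_1|$ be general. Suppose that $\deg N$ is $\mu(F_C)+1-\gamma$ or $\mu(F_C)-\gamma$, and that $\eta:N\to E_C$ satisfies $\pi\eta\ne0$. Then the modification $\pi':E'\to G'$ is admissible. Moreover $\chi(G',F)-\chi(G,F)$ is $0$ in the first case and $-r$ in the second.*

*Proof.* By (A2), $\operatorname{Hom}(E,Q(D))=0$. So every map $E'\to G'(D)$ sends $E$ into $G(D)$, and (A1) follows. Condition (A2) is preserved because $E\subset E'$ have the same rank.

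Since $C^2>\gamma$, we have $\deg Q>\mu(F_C)$. Hence $\operatorname{Ext}^1(Q,F(-C))=H^0(F_C\otimes Q^{-1})=0$, which gives (A3). The last statement follows from (3.1). ∎

The next proposition is the essential step.

**Proposition 4.3.** *Let $\pi$ be admissible, with $\operatorname{Ext}^2(G,F)\ne0$. Suppose that $\operatorname{Ext}^1(G,F)$ has dimension at least two if $\pi$ is of the first kind, and at least one if it is of the second kind. Then there is an admissible $\pi'':E''\to G''$ of the same kind with*
$$c_1(G'')=c_1(G)+sA_1,\qquad\chi(G'',F)=\chi(G,F),\qquad\dim\operatorname{Ext}^2(G'',F)<\dim\operatorname{Ext}^2(G,F).$$

*Proof.* By Serre duality there is a nonzero map $\sigma:F\to G(K)$. Take a general $C\in|sA_1|$, so that $\sigma|_C\ne0$. Let $Z$ be the family of line bundles given by Lemma 2.3(ii) for $F_C$.

*Step 1: the choice of $N$.* By (A3), $\operatorname{Ext}^1(G,F)$ injects into $\operatorname{Ext}^1(G_C,F_C)$. The kernel of the map from the latter group to $\operatorname{Ext}^1(E_C,F_C)$ is zero for the second kind. For the first kind it is a quotient of $\operatorname{End}F_C=\mathbb C$. So there is a class $a\in\operatorname{Ext}^1(G,F)$ whose image $\bar a\in\operatorname{Ext}^1(E_C,F_C)$ is nonzero.

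By Lemma 2.3(ii), finitely many of the maps $\tau_N$ give an exact sequence of bundles
$$0\to F_C\to\bigoplus_j N_j\otimes K_C\to T\to0 .$$
The middle term is semistable of slope $\mu_0=\mu(F_C)+\gamma-1$. So every quotient of $T$ has slope at least $\mu_0$. Since $\deg T=\mu_0\operatorname{rk}T+r(\gamma-1)$, we get $\mu_{\max}(T)\le\mu_0+r(\gamma-1)$. By (A2), $\operatorname{Hom}(E_C,T)=0$. Therefore $\tau_{N_j}\bar a\ne0$ for some $j$.

Thus the condition $\tau_N\bar a\ne0$ defines a nonempty open subset of $Z$. So does the condition $\sigma t_N\ne0$, again by Lemma 2.3(ii). As $Z$ is irreducible, we can choose $N$ satisfying both. We drop the subscript $N$.

*Step 2: the choice of $\eta$.* Let $\eta\in\operatorname{Hom}(N,E_C)$ be general. We claim that
$$\bar a\eta\neq0\ \text{ in }H^1(F_C\otimes N^{-1}),\qquad\qquad \sigma t\notin H^0(C,K|_C)\cdot\pi\eta.\tag{4.1}$$
The first statement holds because $\tau\bar a$ is a nonzero linear form on $\operatorname{Hom}(N,E_C)$, by Serre duality.

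For the second, suppose that the nonzero section $\sigma t$ is a multiple of $w\in\operatorname{Hom}(N,G_C)$. Then $w$ lies in a fixed line subbundle, and its divisor of zeros is contained in that of $\sigma t$. So there are only finitely many such $w$ up to scalars. On the other hand, $\dim\operatorname{Hom}(N,E_C)\ge b>3$ by Riemann–Roch, while $\dim\operatorname{Hom}(N,F_C)=1$. So the maps $\pi\eta$ fill a space of dimension at least two. This proves (4.1), and also shows that $\pi\eta\ne0$.

Let $\pi':E'\to G'$ be the modification (3.2). By Lemma 4.2 it is admissible, and $\chi(G',F)=\chi(G,F)$. Consider the exact sequence
$$\operatorname{Ext}^1(G,F)\to\operatorname{Ext}^2(Q,F)\to\operatorname{Ext}^2(G',F)\to\operatorname{Ext}^2(G,F)\to0 .$$
The second group is one-dimensional, and the first map sends $a$ to $\bar a\eta\ne0$. Hence $\operatorname{Ext}^2(G',F)\cong\operatorname{Ext}^2(G,F)$.

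*Step 3: a first order deformation.* Regard $t$ as an element of $\operatorname{Ext}^1(Q,F)$, and let $t'$ be its image in $\operatorname{Ext}^1(G',F)$. Regard $\sigma$ as a map $F\to G'(K)$. We claim that $\sigma t'\pi'\ne0$ in $\operatorname{Ext}^1(E',G'(K))$. This class is the image of $\sigma t$ under
$$\operatorname{Ext}^1(Q,G(K))\to\operatorname{Ext}^1(Q,G'(K))\to\operatorname{Ext}^1(E',G'(K)).$$
The kernel of the first map is the image of $\operatorname{Hom}(Q,Q(K))$, namely $H^0(C,K|_C)\cdot\pi\eta$. The kernel of the second is the image of $\operatorname{Hom}(E,G'(K))$. By (A2) and (A1),
$$\operatorname{Hom}(E,G'(K))=\operatorname{Hom}(E,G(K))=H^0(X,K)\cdot\pi .$$
So the kernel of the composite is $H^0(C,K|_C)\cdot\pi\eta$, and the claim follows from (4.1).

By Serre duality there is a class $v\in\operatorname{Ext}^1(G',E')$ with $\sigma t'\pi'v\ne0$. Put $u=\pi'v\in\operatorname{Ext}^1(G',G')$. Then $t'u\ne0$ in $\operatorname{Ext}^2(G',F)$.

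*Step 4: an actual deformation.* By Lemma 2.2, $G'$ is the fiber at $0$ of a complete family over a smooth affine base $S$. After shrinking $S$, the groups $\operatorname{Ext}^j(\,\cdot\,,F)$ of the family are computed, compatibly with base change, by a map of trivial bundles
$$\delta:\operatorname{Ext}^1(G',F)\otimes\mathcal O_S\to\operatorname{Ext}^2(G',F)\otimes\mathcal O_S,\qquad\delta_0=0 .$$
The derivative of $\delta$ at $0$ is, up to sign, the Yoneda product with the Kodaira–Spencer class. By Step 3 it is nonzero in a direction with class $u$.

If $\pi$ is of the second kind, $\delta$ is therefore nonzero at a general point of $S$. We take the corresponding sheaf as $G''$.

If $\pi$ is of the first kind, let $e'$ be the class of the extension $E'$. The scheme
$$P=\{(y,e)\in S\times\operatorname{Ext}^1(G',F):\ \delta_y(e)=0\}$$
carries a family of extensions by $F$. The map $\operatorname{Ext}^1(G',G')\to\operatorname{Ext}^2(G',F)$ given by $e'$ is Serre dual to the connecting map $\operatorname{Hom}(F,G'(K))\to\operatorname{Ext}^1(G',G'(K))$. The latter is injective by (A1). Hence $P$ is smooth at $(0,e')$.

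Since $e'u=e'\pi'v=0$, the direction $u$ lifts to a tangent vector of $P$. So $\delta$ does not vanish identically on $P$ near $(0,e')$, and a general nearby point of $P$ gives $\pi''$. ∎

*Proof of Theorem 4.1.* By Theorem 2.1 there is a $D$-simple bundle $E_0$ of rank $r+s$ with $c_1(E_0)=c_1(f)+c_1(g)$. Put $E=E_0(msA_1)$ with $m\gg0$. A general map $F\to E$ drops rank in codimension at least two, so its cokernel $G$ is torsion free. Also $c_1(G)\in c_1(g)+sL$.

For $m\gg0$ we have $\operatorname{Ext}^1(E,F(D))=0$ and $\operatorname{Ext}^1(E,F(-sA_1))=0$. The first vanishing gives (A1), since $E$ is $D$-simple. The second gives (A3), since $\operatorname{Hom}(F,F(-sA_1))=0$. Condition (A2) also holds for $m\gg0$. So $E\to G$ is admissible of the first kind.

By (1.2) and Notation 3.1(i), $\chi(G,F)\equiv\chi(g,f)\pmod r$. Moreover $\chi(G,F)\to\infty$ with $m$. Apply Lemma 4.2 repeatedly, with $N$ general of degree $\mu(F_C)-\gamma$. A suitable $\eta$ exists, because $h^0(F_C\otimes N^{-1})=r$ while $h^0(E_C\otimes N^{-1})\ge b>r$. In this way we reach $\chi(G,F)=\chi(g,f)$.

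If this number is negative, then $\operatorname{Ext}^2(G,F)\ne0$ forces $\dim\operatorname{Ext}^1(G,F)\ge2$. We apply Proposition 4.3 until $\operatorname{Ext}^2(G,F)=0$. The resulting extension is nondegenerate, by (A1) and the $D$-simplicity of $F$. It satisfies $\operatorname{Hom}(E_C,F_C\otimes K_C)=0$ by (A2).

If $\chi(g,f)\ge0$, we replace $\pi$ by the identity of $G$, which is admissible of the second kind. Now $\operatorname{Ext}^1(G,F)\ne0$ forces $\operatorname{Ext}^2(G,F)\ne0$. We apply Proposition 4.3 until $\operatorname{Ext}^1(G,F)=0$.

Let $g'$ be the type of the final sheaf $G$. Each step has increased $\xi$ by $A_1$. So, by (1.2), the pair $(f,g')$ is in range if $m$ was chosen large enough. It is good by Proposition 3.4. ∎

## 5. Proofs of the main theorems.

It remains to see that the operations of Proposition 3.5, applied to the pairs of Theorem 4.1, reach enough types. We isolate the numerical argument.

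**Lemma 5.1.** *Let $n\geq 0$, and let $\Gamma\subset\mathbb R^n$ be a finite union of cosets of $\mathbb Z^n$. Let $\xi_0\in\frac1{rs}NS(X)$, and suppose that subsets $S(\xi)\subset\Gamma$ are given for $\xi\in\xi_0+L$, such that:*

(a) *if $u\in S(\xi)$, then $S(\xi+A_i)$ contains $u$ and every point obtained by adding $d_i(\xi)$ to one coordinate of $u$;*

(b) *for some $c$, every $u\in\Gamma$ with all $u_j\ge c$ lies in some $S(\xi)$.*

*Then there are $c'$ and $\xi_1$ such that, for $\xi\in\xi_1+L^+$, the set $S(\xi)$ contains every $u\in\Gamma$ with all $u_j\ge c'$ and $p(\xi)-\sum u_j\ge c'$.*

*Proof.* The case $n=0$ is clear, so let $n\ge1$. Put $\alpha=A_1^2$. By (a) and (b), we can choose $\zeta$ such that $S(\zeta)$ contains the finite set $\Gamma\cap[c,c+\alpha]^n$. We may also assume that $d_l(\zeta)\ge nA_i\cdot A_l$ for all $i,l$.

Choose an integer $k$ with $k\alpha>n^2A_1\cdot A_i$ for all $i$. For $m\gg0$, put $\xi_1=\zeta+nmA_1$. The increments $d_1$ in the $nm$ steps from $\zeta$ to $\xi_1$ form an arithmetic progression with difference $\alpha$. Divide these steps into $n$ consecutive blocks of length $m$. In the $j$-th block, add $k$ of the increments to the $j$-th coordinate. The possible sums form a progression with difference $\alpha$ and with $k(m-k)+1$ terms.

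Hence $S(\xi_1)$ contains all points of $\Gamma$ in a cube of side $t_1=k(m-k)\alpha$. If $a$ is the lowest corner of this cube, then $S(\xi_1)\supset T(t_1)$, where
$$T(t)=\Bigl\{u\in\Gamma:\ u_j\ge a_j\text{ for all }j,\ \ \sum_j(u_j-a_j)\le t\Bigr\}.$$
By the choice of $k$, we have $t_1\ge nd_i(\xi_1)$ for all $i$ when $m$ is large.

Suppose now that $\xi\in\xi_1+L^+$, that $S(\xi)\supset T(t)$, and that $t\ge nd_i(\xi)$ for all $i$. Put $d=d_l(\xi)$. A point of $T(t+d)$ which is not in $T(t)$ has $u_j-a_j\ge t/n\ge d$ for some $j$. Subtracting $d$ from that coordinate gives a point of $T(t)$. So $S(\xi+A_l)\supset T(t+d)$. Moreover
$$t+d\ge nd_i(\xi)+nA_i\cdot A_l=nd_i(\xi+A_l).$$
By induction, $S(\xi)\supset T(t_1+p(\xi)-p(\xi_1))$ for all $\xi\in\xi_1+L^+$. This proves the lemma. ∎

**Theorem 5.2.** *Fix $r$, $s$ and an ample region $R$. There is a constant $\Delta_0$ with the following property. Suppose that $\xi\in R$, $\xi\cdot H>0$ and $\Delta(g)\ge\Delta_0$. Suppose also that $r\ge2$ and $\Delta(f)\ge\Delta_0$, or that $r=1$ and $\Delta(f)=0$.*

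(i) *If $\chi(g,f)<0$, then $(f,g)$ is realized.*

(ii) *If $\chi(g,f)\ge0$, then $\operatorname{Ext}^1(G,F)=0$ for general $(F,G)$.*

*Proof.* The cone $\Lambda$ is a finite union of closed cones, each lying, apart from the origin, in the interior of a simplicial cone spanned by ample divisors. We may treat these separately, and take the spanning divisors as the $A_i$ of Notation 3.1.

After twisting $f$ and $g$ by the same line bundle, $c_1(f)$ lies in a fixed finite set. So we may fix $c_1(f)$, and also the coset of $c_1(g)$ modulo $sL$. Then $\xi$ runs over a coset $\xi_0+L$ and determines $c_1(g)$. Put
$$x=\Delta(f),\qquad y=\Delta(g),\qquad z=\chi(g,f)/rs,\qquad\text{so that}\quad x+y+z=p(\xi).$$
The possible values of $(x,z)$ form a finite union of cosets of $\mathbb Z^2$, independent of $\xi$. The three operations of Proposition 3.5 replace $\xi$ by $\xi+A_i$, and add $d_i(\xi)$ to $y$, $x$ and $z$ respectively.

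Suppose that $r\ge2$. Apply Lemma 5.1 with $u=(x,z)$ to the good pairs with $z\ge0$. Hypothesis (a) is Proposition 3.5, and hypothesis (b) is Theorem 4.1. We obtain a constant $c'$. Then apply the lemma with $u=x$ for each of the finitely many values of $z$ in $[-1,c']$. If $r=1$, do the same with the coordinate $x$ omitted.

We obtain a class $\xi_2$ and a constant $c''$ such that $(f,g)$ is good whenever
$$\xi\in\xi_2+L^+,\qquad z\ge-1,\qquad y\ge c'',\qquad\text{and }\ x\ge c''\text{ if }r\ge2 .$$
This proves (i) and (ii) for these pairs.

Next suppose that $z<-1$, that the other conditions hold, and that $p(\xi)\ge 2c''+1$, where we take $c''\ge0$. Lower $c_2(g)$, or $c_2(f)$ if $r\ge2$, one unit at a time, keeping the corresponding discriminant at least $c''$. Each step raises $z$ by at most one. We can continue as long as $z<-1$, since otherwise $p(\xi)=x+y+z<2c''+1$. So we reach a good pair with $-1\le z<0$. By Lemma 2.4(i), the original pair is realized.

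The conditions $\xi\in\xi_2+L^+$ and $p(\xi)\ge2c''+1$ hold for all but finitely many $\xi\in R\cap(\xi_0+L)$. For the remaining ones, we enlarge $\Delta_0$ so that $\chi(g,f)<0$ and Proposition 2.5 applies. ∎

*Proof of Theorem 1.1.* Take $\Delta_0$ as in Theorem 5.2, and large enough for Theorem 2.1. Clearly (i) implies (ii).

Suppose that $\operatorname{Ext}^1(G,F^{\vee\vee})=0$. Then, for every extension, the inclusion $F\to F^{\vee\vee}$ extends to $E$. Its image is a quotient of $E$ of slope $\mu(F)<\mu(E)$. So (ii) implies (iii).

If $r\ge2$ then $F^{\vee\vee}=F$, and if $r=1$ then $F^{\vee\vee}$ is a general line bundle of its type. So Theorem 5.2(ii) shows that (iii) implies (iv).

Finally, assume (iv). By Theorem 5.2(i), the pair of types of $F^{\vee\vee}$ and $G$ is realized. By Lemma 2.4(i) so is $(f,g)$, and Lemma 2.4(ii) gives (i). ∎

*Proof of Theorem 1.2.* By Serre duality, after enlarging $B$, we may assume that $\nu(V)+\nu(G)\in R$. The bundle $F=V^\vee(K)$ is a general stable bundle, and
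$$H^i(V\otimes G)=\operatorname{Ext}^{2-i}(G,F)^\vee .$$
The class $\xi$ lies in the ample region $R-K$.

If $\xi\cdot H>0$, then $\operatorname{Hom}(G,F)=0$ by stability. One of $\operatorname{Ext}^1(G,F)$ and $\operatorname{Ext}^2(G,F)$ vanishes, by Theorem 5.2 and Lemma 2.4(ii).

Up to a common twist, only finitely many pairs of first Chern classes have $\xi\in R-K$ and $\xi\cdot H\le0$. For these, Lemma 2.4(iii) gives $\operatorname{Hom}(G,F)=\operatorname{Hom}(F,G(K))=0$ once $\Delta_0$ is large. Then only $H^1(V\otimes G)$ can be nonzero. ∎

We end by showing that a positivity assumption on $\xi$ is needed.

**Example 5.3.** Let $X$ be the blowup of $\mathbb P^2$ at a point, with line class $h$ and exceptional curve $e$. Let $W$ be a set of $\binom{m-1}{2}$ general points, and put $F=\mathcal O_X$ and $G=I_W(mh+e)$. Then $\chi(G,F)=-1$, and $\Delta(G)\to\infty$ with $m$.

The points of $W$ impose independent conditions on plane curves of degree $m-3$. Therefore
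$$\operatorname{Ext}^1(I_W(mh),\mathcal O_X)=H^1\bigl(I_W((m-3)h+e)\bigr)^\vee=0 .$$
So the subsheaf $I_W(mh)\subset G$ lifts to every extension $E$, and it destabilizes $E$ as soon as $mh\cdot H>e\cdot H$. Here $\xi=mh+e$ stays at bounded distance from the nef cone. Thus Theorem 1.1 fails if $\Lambda$ is only assumed to be nef.
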